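\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sub}{\mathcal S}
\newcommand{\lift}{\mathcal L}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\scshape New Homology Spheres and Polytopes from Caps}

\medskip
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}\footnotesize
\textbf{Abstract.}
We construct $5$-simplicial $5$-simple rational homology spheres other
than the simplex. More precisely, in each dimension $d\ge79$ there are
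infinitely many $5$-simplicial $5$-simple lattices that are
Gorenstein$^*$ over $\Q$. This answers Kalai's question on
$5$-simplicial $5$-simple polytopes in its homological form. For convex
polytopes the question remains open.

The main tool is a lifting of polytopes with coloured caps, which removes
small non-simplicial faces from a polytope and from its dual at the same
time. The homology spheres arise from the honeycomb of the lattice $E_7$
and a Hantzsche--Wendt manifold. Applied to Gosset polytopes, the lifting
gives infinitely many $5$-simplicial $4$-simple convex $d$-polytopes for
each $d\ge21$, and infinitely many $6$-simplicial $4$-simple ones for each
$d\ge24$.
\end{quote}

\section*{Introduction}

A polytope is \emph{$k$-simplicial} if its $k$-faces are simplices, and
\emph{$h$-simple} if its dual is $h$-simplicial. Each property is easy to
obtain alone, but it is hard to have both. Eppstein, Kuperberg, and
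Ziegler \cite{EKZ} found the first infinite family of $2$-simplicial
$2$-simple $4$-polytopes. Paffenholz and Ziegler \cite{PZ} extended their
construction to lattices, spheres, and polytopes of higher dimension, and
Paffenholz \cite{P} applied it to products. All of this concerns $h=2$.

For larger parameters there are few examples. The $d$-dimensional half
cube is $3$-simplicial and $(d-3)$-simple, and the Gosset--Elte polytope
$2_{41}$ is $4$-simplicial and $4$-simple \cite{Coxeter}. Novik and Zheng
\cite{NZ} introduced a merging operation that turns such examples into
infinite families, but it does not increase $k$ or $h$. The problem of
determining the possible pairs $(k,h)$ goes back to Gr\"unbaum's book
\cite[Ex.~9.7.7]{Gr}, see also \cite[Problem~19.5.23]{KalaiHB}. Kalai
\cite{KalaiBlog} asks in particular whether any polytope other than the
simplex is $5$-simplicial and $5$-simple. I know of no published
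example with $k\ge5$ and $h\ge4$.

The question makes sense for every lattice that has the homological
properties of a face lattice, that is, for Gorenstein$^*$ lattices. In
this setting we answer it.

\medskip\noindent
\textbf{Theorem A.} \emph{For every $d\ge79$ there are infinitely many
$5$-simplicial $5$-simple lattices of dimension $d$ that are
Gorenstein$^*$ over $\Q$.}
\medskip

Consequently, Kalai's question cannot be answered in the negative by flag
vector inequalities that hold for all homology spheres, such as the
nonnegativity of the $cd$-index. Some homological condition is needed to
make the problem meaningful. If we identify the least and the greatest
elements of two Boolean lattices of the same odd rank, then we get an
Eulerian lattice all of whose proper intervals are Boolean.

The lattices of Theorem~A are not face lattices of polytopes, and we do
not settle Kalai's question for polytopes. For these our construction
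misses it by one in one of the two parameters.

\medskip\noindent
\textbf{Theorem B.} \emph{There are infinitely many combinatorial types of
$5$-simplicial $4$-simple convex $d$-polytopes for every $d\ge21$, and of
$6$-simplicial $4$-simple convex $d$-polytopes for every $d\ge24$.}
\medskip

Both theorems come from one construction. We start with two nested
polytopes $Q\subset P$ that differ by simplices, the caps. The inner
polytope is highly simplicial and the outer one is highly simple. We
colour the caps and raise each cap into a new coordinate direction that
belongs to its colour. In our examples the resulting polytope is as
simplicial as $Q$ and as simple as $P$. Raising a vertex into a new
dimension is the idea of the Lawrence extension \cite[Sect.~6.6]{Z}.
Placing pyramids on facets so that their sides merge with neighbouring
facets is familiar from \cite{EKZ,PZ,P,NZ}. What we add is the
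simultaneous control of both ends of the face lattice.

\section{Lattices, homology spheres, and Gosset polytopes}

We collect the notation and the known results that we use. See \cite{Z}
for polytopes and \cite{Bj} for the topology of posets.

\paragraph{Lattices.}
A graded lattice of rank $d+1$ has \emph{dimension} $d$, and its elements
of rank $j+1$ are its $j$-faces. The \emph{corank} of $x$ is the length of
$[x,\hat1]$. The lattice is \emph{$k$-simplicial} if $[\hat0,x]$ is
Boolean whenever $x$ has rank at most $k+1$. It is \emph{$h$-simple} if
$[x,\hat1]$ is Boolean whenever $x$ has corank at most $h+1$.

A face $F$ of an $n$-polytope has corank $n-\dim F$ and lies in at least
this many facets. We call $F$ \emph{simple} if equality holds. This is
equivalent to $[F,\hat1]$ being Boolean.

\paragraph{Homology spheres.}
A finite graded lattice is \emph{Gorenstein$^*$ over $\Q$} if for every
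interval $[x,y]$ of length $\ell\ge2$ the order complex of $(x,y)$ has the
rational homology of $S^{\ell-2}$. Face lattices of polytopes have this
property. We use Quillen's fibre lemma \cite[Thm.~10.5]{Bj} in the
following form. If $A$ is a subposet of a finite poset $R$ and
$A_{\le x}:=\{a\in A\mid a\le x\}$ is contractible for all $x\in R$, then
the inclusion of $A$ in $R$ is a homotopy equivalence.

\paragraph{Gosset polytopes.}
Consider the Coxeter diagram with one branch node and three arms, which
have $p$, $q$, and $1$ further nodes. Denote the end nodes of these arms by
$a$, $c$, and $t$. The diagram has $n:=p+q+2$ nodes. Let $W$ be its
Coxeter group and $s_t$ the generator at $t$. We need three cases:
\[
(p,q)=(3,2):\ E_7,\qquad (p,q)=(4,2):\ E_8,\qquad
(p,q)=(3,3):\ \widetilde E_7 .
\]
In the first two cases let $G_a\subset\R^n$ be the convex hull of the
orbit of the fundamental weight at $a$. These are the polytopes $3_{21}$
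and $4_{21}$.

In the third case $W$ acts on $\R^7$, and each node corresponds to a vertex
of the fundamental alcove. The orbit $Wa$ is a translate of the root
lattice, and its Delaunay tiling is the honeycomb $3_{31}$. We put
$G_a:=\conv\{(x,|x|^2)\mid x\in Wa\}\subset\R^8$. The proper faces of this
unbounded set are polytopes, and they project to the cells of the tiling.
An isometry $g$ of $\R^7$ acts on $\R^8$ by the affine map
$(x,y)\mapsto(gx,\,y-|x|^2+|gx|^2)$.

In all cases the faces are given by Wythoff's construction
\cite[Ch.~11]{Coxeter}. The orbits of proper faces of positive dimension
correspond to the proper connected subdiagrams $J$ that contain $a$. Such a
face has dimension $|J|$, and it is a simplex if $J$ is a path. There are
two orbits of facets, of \emph{type} $c$ and $t$, named after the omitted
node. Let $J^\perp$ be the set of nodes that are neither in $J$ nor
adjacent to it. For $u\in\{c,t\}$ the face lies in
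$[W_{J^\perp}:W_{J^\perp\setminus\{u\}}]$ facets of type $u$ if
$u\notin J$, and in none if $u\in J$.

If $F$ is the fundamental facet of type $t$ and $w\in W$, then we call $wF$
and $ws_tF$ \emph{twins}.

\begin{lemma}\label{lem:gosset}
The following holds for $G_a$.
\begin{enumerate}
\item[\rm(i)] All faces of dimension at most $p+2$ are simplices.
\item[\rm(ii)] A face of corank at most $q+2$ is simple, or it has corank
$q+2$ and lies in exactly $q+3$ facets, two of which are twins.
\item[\rm(iii)] The facets of type $t$ are simplices, and no two of them
share a ridge.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected subdiagram that contains $a$ and is not a path has at least
$p+3$ nodes. This gives (i).

In (ii) we have $|J|\ge p$. Suppose that $J$ contains the branch node and
omits $j$ nodes of the arm of $c$. Then the face lies in $j$ facets of type
$c$, and in one facet of type $t$ if $t\notin J$. So it is simple.
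Otherwise $J$ is the arm of $a$, and $J^\perp$ consists of the other two
arms. The face then lies in $q+1$ facets of type $c$ and in a pair of
twins.

For (iii), the diagram without $t$ is a path. The ridges in a facet of
type $t$ omit $t$ and $c$, so they lie in one facet of each type.
\end{proof}

We define $G_c$ in the same way. Lemma~\ref{lem:gosset} holds for $G_c$
with $p$ and $q$ interchanged.

\section{The lifting of caps}

Let $P$ be an $n$-polytope, $O$ a subset of its vertex set $V(P)$, and
$Q:=\conv(V(P)\setminus O)$. We impose two conditions.

\medskip\noindent
\fbox{\parbox{.96\textwidth}{
(A) The vertices in $O$ are simple, and no two of them are adjacent.

\smallskip
(B) $Q$ has dimension $n$, and every facet of $P$ meets $Q$ in a facet
of $Q$.}}
\medskip

For $o\in O$ let $X_o$ be the affine function that vanishes on the $n$
neighbours of $o$ and has $X_o(o)=-1$. Then $C_o:=P\cap\{X_o\le0\}$ is the
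simplex spanned by $o$ and its neighbours. We call it the \emph{cap} at
$o$, and we call its facet $B_o:=P\cap\{X_o=0\}$ the \emph{base}. All
other vertices of $P$ satisfy $X_o\ge0$. By (A), $X_o$ is therefore
nonnegative on all other caps, and two caps can meet only in a common face
of their bases.

Fix a colouring $\gamma:O\to[m]:=\{1,\dots,m\}$. It need not use all
colours. For $T\subseteq[m]$ put
\[
O_T:=\gamma^{-1}(T),\qquad
P_T:=P\cap\bigcap_{o\in O_T}\{X_o\ge0\}=\conv(V(P)\setminus O_T).
\]
By (B), the facets of $P_T$ are the bases $B_o$ with $o\in O_T$ and one
facet inside each facet of $P$. Let $\sub_T$ be the subdivision of $P$
into $P_T$ and the caps $C_o$ with $o\in O_T$. Its \emph{cells} are all
faces of these polytopes, including $\emptyset$. The subdivision
$\sub_{T\cup T'}$ is the common refinement of $\sub_T$ and $\sub_{T'}$.

\begin{defi}\label{def:lift}
The \emph{lift} $\lift(P)$ is the set of all pairs $(T,\sigma)$ with
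$T\subseteq[m]$ and $\sigma\in\sub_T$, ordered by
\[
(T,\sigma)\le(T',\sigma')\quad:\Longleftrightarrow\quad
T\supseteq T'\ \text{ and }\ \sigma\subseteq\sigma'.
\]
\end{defi}

The meet of two elements is $(T\cup T',\sigma\cap\sigma')$.

\begin{theorem}\label{thm:lift}
Let $P$ and $O$ satisfy {\rm(A)} and {\rm(B)}. Then $\lift(P)$ is the face
lattice of a polytope of dimension $n+m$. An element $x=(T,\sigma)$ has
dimension $\dim\sigma+m-|T|$ and corank $n-\dim\sigma+|T|$. Moreover:
\begin{enumerate}
\item[\rm(a)] $[\hat0,x]$ is Boolean if and only if $\sigma$ is a simplex.
\item[\rm(b)] If $\sigma$ contains a vertex from $O_T$, then $[x,\hat1]$
is Boolean. Otherwise $\sigma$ is a face of $P_T$, and $[x,\hat1]$ is
Boolean if and only if this face is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bar P\subset\R^{n+1}$ be the cone over $P$, and extend each $X_o$ to
a linear function. For $i\in[m]$ define
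\[
\varphi_i(z):=\max\bigl(\{0\}\cup\{-X_o(z)\mid\gamma(o)=i\}\bigr).
\]
This convex function equals $-X_o$ on each cap $C_o$ of colour $i$, and it
vanishes on the rest of $P$. The set
\[
K:=\{(z,\beta)\in\bar P\times\R^m\mid \beta_i\ge\varphi_i(z)
\text{ for all }i\}
\]
is a pointed polyhedral cone of dimension $n+m+1$. We determine its faces.

Suppose that $\ell(z)+\sum_i\lambda_i\beta_i$ is nonnegative on $K$. Then
all $\lambda_i$ are nonnegative. Let $T$ be the support of $\lambda$. The
functional vanishes at a point of $K$ exactly if $\beta_i=\varphi_i(z)$ for
all $i\in T$ and $z$ is a zero of $\ell+\sum_i\lambda_i\varphi_i$. The
latter function is convex and nonnegative, and its domains of linearity
form the subdivision $\sub_T$. So its zero set is the cone $\bar\sigma$
over a cell $\sigma\in\sub_T$, and every cell occurs for a suitable $\ell$.
Hence the faces of $K$ are the sets
\[
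\{(z,\beta)\in K\mid z\in\bar\sigma,\ \beta_i=\varphi_i(z)
\text{ for }i\in T\}.
\]
Such a face projects onto $\bar\sigma$, and it contains the unit vector in
direction $\beta_i$ exactly for $i\notin T$. This gives the order relation
and the dimensions. The required polytope is a cross section of $K$.

The atoms below $x$ are the pairs $([m],v)$ for the vertices $v$ of
$\sigma$ and the pairs $([m]\setminus\{i\},\emptyset)$ for $i\notin T$.
Their number equals the rank of $x$ if and only if $\sigma$ is a simplex.
This proves (a).

There are three kinds of coatoms:
\[
(\emptyset,F)\ \text{ for the facets $F$ of $P$},\qquad
(\{i\},P_{\{i\}})\ \text{ for }i\in[m],\qquad
(\{\gamma(o)\},C_o)\ \text{ for }o\in O.
\]
If $\sigma$ contains $o\in O_T$, then it is a face of $C_o$. The numbers of
coatoms of the three kinds above $x$ are then $n-\dim\sigma$, $|T|-1$, and
$1$. Their sum is the corank of $x$. If $\sigma$ is a face of $P_T$, then
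$x$ lies below $|T|$ coatoms of the second kind. The other coatoms above
$x$ correspond to the facets of $P_T$ that contain $\sigma$. This
proves~(b).
\end{proof}

Thus a non-simplicial face of $P$ gains one dimension for each colour
among its vertices. A non-simple face of $Q$ gains one codimension for
each colour among the bases that contain it.

\section{Explicit examples}

We first put caps on $G_a$. The two finite Coxeter groups then give
Theorem~B, and the affine group gives Theorem~A.

\subsection{Caps on Gosset polytopes}\label{sec:caps}

If $W$ is finite, let $P$ be the polar of $G_c$. In the affine case let
\[
P:=\{(x,y)\in\R^7\times\R\mid y\ge|x|^2-|x-z|^2\text{ for all }z\in Wc\}.
\]
The boundary of this set projects to the Voronoi tiling of $Wc$. In both
cases the face poset of $P$ is dual to that of $G_c$. So $P$ has two orbits
of vertices, of types $a$ and $t$. Let $O$ be the orbit of type $t$.

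By Lemma~\ref{lem:gosset}(iii) for $G_c$, condition (A) holds. The convex
hull $Q$ of the vertices of type $a$ is a copy of $G_a$. Its facets of type
$t$ are the bases of the caps. Its facets of type $c$ lie in the facets of
$P$, which form a single orbit, so (B) holds as well. The twin relations of
$G_a$ and $G_c$ define the same relation on $O$. We call a colouring
\emph{proper} if twins have different colours.

Caps, the sets $P_T$, and the poset $\lift(P)$ are defined as before also
when $P$ is unbounded. The next lemma holds in all three cases.

\begin{lemma}\label{lem:count}
Let the colouring be proper, and let $\sigma$ be a face of $P_T$.
\begin{enumerate}
\item[\rm(a)] If $\sigma$ is not a simplex, then
$\dim\sigma+m-|T|\ge p+3$.
\item[\rm(b)] If $\sigma$ is not simple, then $n-\dim\sigma+|T|\ge q+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma$ lies in no base $B_o$ with $o\in O_T$. Then $P_T$ and
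$P$ agree near a relative interior point of $\sigma$. Hence
$\sigma=F\cap P_T$ for a face $F$ of $P$ with the same dimension and the
same number of facets through it. We use this in both parts.

(a) The colours of the vertices of $\sigma$ lie outside $T$. If $\sigma$
has no vertex in $O$, then it is a face of $Q$, and $\dim\sigma\ge p+3$ by
Lemma~\ref{lem:gosset}(i). So let $\sigma$ have a vertex in $O$. Then
$m-|T|\ge1$, and we may assume $\dim\sigma\le p+1$.

The face $\sigma$ lies in no base. The corresponding face $F$ of $P$ is
dual to a face of $G_c$ of corank at most $p+2$, and the vertices of
$\sigma$ are among those of $F$. By Lemma~\ref{lem:gosset}(ii) for $G_c$,
either $F$ is a simplex, or it has dimension $p+1$ and $p+3$ vertices, two
of which are twins. As $\sigma$ is not a simplex, we are in the second
case, and $\sigma$ contains all vertices of $F$. The twins have different
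colours, so $m-|T|\ge2$.

(b) If $\sigma$ lies in no base $B_o$ with $o\in O_T$, then $F$ is a
non-simple face of $P$. By Lemma~\ref{lem:gosset}(i) for $G_c$ its corank
is at least $q+4$. Otherwise $\sigma$ is a face of $Q$ and $|T|\ge1$. So we
may assume $n-\dim\sigma\le q+2$.

Each facet of $P_T$ through $\sigma$ spans the same hyperplane as a facet
of $Q$ through $\sigma$. As $\sigma$ is not simple in $P_T$,
Lemma~\ref{lem:gosset}(ii) shows that $n-\dim\sigma=q+2$ and that all $q+3$
facets of $Q$ through $\sigma$ occur in this way. Two of them are the bases
of twins. Both colours lie in $T$, so $|T|\ge2$.
\end{proof}

\subsection{Convex polytopes}

\begin{proof}[Proof of Theorem B]
Let $W$ be finite and the colouring proper. Caps are simplices, so
Theorem~\ref{thm:lift} and Lemma~\ref{lem:count} show that the lift is a
$(p+2)$-simplicial $(q+2)$-simple polytope of dimension $n+m$.

Up to scaling, $O$ is the orbit of the fundamental weight at $t$. It lies
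in one coset of the root lattice, and twins differ by a root. So it
suffices to colour the root lattice in such a way that points which differ
by a root get different colours. For $E_8$ we use the $16$ cosets of a
sublattice isometric to $\sqrt2E_8$, which contains no root. For $E_7$,
$14$ colours suffice \cite{DMMV}. Since unused colours are allowed, we get
a $6$-simplicial $4$-simple $d$-polytope for every $d\ge8+16$, and a
$5$-simplicial $4$-simple $d$-polytope for every $d\ge7+14$. None of them
is a simplex, as each has $Q$ as a face.

Take $o\ne o'$ in $O$. By Theorem~\ref{thm:lift}, the vertex $([m],o)$ is
simple, and $(\{\gamma(o')\},C_{o'})$ is a simplex facet that does not
contain it. Now we use the merging operation of Novik and Zheng
\cite[Rem.~4.3, Lemma~4.5, Thm.~4.6]{NZ}. It takes a $d$-polytope $P_1$
with a simplex facet and a $d$-polytope $P_2$ with a simple vertex $v$. The
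result is a $d$-polytope with $f_0(P_1)+f_0(P_2)-d-1$ vertices, in which
all facets of $P_2$ that miss $v$ are still facets. It is $k$-simplicial
and $h$-simple if $P_1$ and $P_2$ are.

With our lift as $P_2$, the result again has a simplex facet, and it has
more vertices than $P_1$. So we can repeat this step indefinitely.
\end{proof}

\subsection{Homology spheres}

From now on $p=q=3$ and $n=8$. We will divide the infinite poset
$\lift(P)$ by a group of symmetries.

\paragraph{The group.}
There is a discrete group of isometries of $\R^7$ that acts freely, whose
quotient $M$ is a closed manifold with the rational homology of $S^7$, and
whose elements have the form $x\mapsto Dx+b$. Here $D$ is diagonal with
entries $\pm1$, and $b\in\frac12\Z^7$. These are the Hantzsche--Wendt
groups, see \cite{Sz,MR,RS}.

The root system $E_7$ contains seven mutually orthogonal roots
$r_1,\dots,r_7$. For a positive integer $N$ we identify the $i$-th unit
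vector with $2Nr_i$. Then every $D$ is a product of reflections in roots,
and every $b$ lies in the root lattice. So we obtain a subgroup
$\Gamma\subset W$ with $\R^7/\Gamma\cong M$.

Let $\delta$ be an upper bound for the diameters of the projections to
$\R^7$ of all facets of $P$ and all caps. We choose $N$ so large that every
element $g\ne1$ of $\Gamma$ moves every point of $\R^7$ by more than
$3\delta$.

\paragraph{The colouring.}
The stabiliser of a point of $O$ has type $A_7$, and it acts transitively
on the twins of this point with stabiliser of type $A_3\times A_3$. So each
point has $8!/(4!\,4!)=70$ twins. Twins lie in a common facet of $P$, hence
in different $\Gamma$-orbits. The twin graph on $O/\Gamma$ thus has no
loops and has degree at most $70$. For every $m\ge71$ we can therefore
choose a $\Gamma$-invariant proper colouring with values in $[m]$.

Now $\Gamma$ acts on $\lift(P)$. Let $L:=\lift(P)/\Gamma$, where
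$\Gamma x\le\Gamma y$ if $x\le gy$ for some $g\in\Gamma$. This poset is
finite. We call the elements $(T,\emptyset)$ \emph{lower}, the elements
$(T,P_T)$ \emph{upper}, and all other elements \emph{local}. Lower and
upper elements are fixed by $\Gamma$. The cell of a local element is
nonempty, and its projection has diameter at most $\delta$.

\begin{lemma}\label{lem:local}
The poset $L$ is a lattice. Every interval of $L$ that does not run from a
lower to an upper element is the face lattice of a polytope. For local
elements, the formulas and the statements {\rm(a)} and {\rm(b)} of
Theorem~\ref{thm:lift} hold in $L$.
\end{lemma}

\begin{proof}
Let $x$ be local, and let $y,y'$ be local elements that are both above $x$
or both below $x$. If $y\le gy'$, then $g$ moves some point by at most
$\delta$, so $g=1$. Hence the quotient map is an isomorphism on
$[\hat0,x]$ and on $[x,\hat1]$.

Apart from lower and upper elements, these two intervals involve only cells
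that meet the cell of $x$. Cut $P$ by a halfspace $y\le R$ with $R$ very
large, and keep only those points of $O$ that lie near the cell of $x$.
This gives a polytope that satisfies (A) and (B), and its lift contains the
same two intervals. So Theorem~\ref{thm:lift} applies to them. An interval
between two lower elements, or between two upper elements, is Boolean.

It remains to find meets. If one of $x,x'$ is fixed by $\Gamma$, then
$\Gamma(x\wedge x')$ is the meet of $\Gamma x$ and $\Gamma x'$. Let both be
local, with cells $\sigma$ and $\sigma'$. By the choice of $N$, at most one
$g\in\Gamma$ satisfies $\sigma\cap g\sigma'\ne\emptyset$. If there is such
a $g$, we replace $x'$ by $gx'$. Every common lower bound of $\Gamma x$ and
$\Gamma x'$ then has a representative below both $x$ and $x'$. So again
$\Gamma(x\wedge x')$ is the meet.
\end{proof}

For $T\supseteq T'$ let $I(T,T')$ be the open interval of $L$ between
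$(T,\emptyset)$ and $(T',P_{T'})$. The closed interval is graded of length
$9+|T\setminus T'|$. In particular, $L$ has dimension $8+m$.

\begin{lemma}\label{lem:global}
The poset $I(T,T')$ is homotopy equivalent to the $|T\setminus T'|$-fold
suspension of $M$.
\end{lemma}

\begin{proof}
The boundary of $P_T$ is the graph of a convex function on $\R^7$. Its
faces give a regular cell decomposition of $M$ with face poset $I(T,T)$.
This settles the case $T=T'$.

Otherwise choose $i\in T\setminus T'$ and write $I:=I(T,T')$. The element
$b:=(T\setminus\{i\},\emptyset)$ is minimal in $I$, and
$I_{>b}=I(T\setminus\{i\},T')$. The elements of $I$ that are not above or
equal to $b$ form the subposet
\[
A:=\{(U,\sigma)\in I\mid i\in U\}.
\]
We claim that $A_{\le x}$ is contractible for every $x=(U,\sigma)$ with
$b<x\le(T',P_{T'})$.

Put $U^+:=U\cup\{i\}$. If $\sigma$ is a single vertex, then $A_{\le x}$ has
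the greatest element $(U^+,\sigma)$. In all other cases $\sub_{U^+}$
divides $\sigma$ into $\sigma_0:=\sigma\cap P_{\{i\}}$ and the cells
$\sigma\cap C_o$, where $o$ runs through the vertices of $\sigma$ of colour
$i$. So $A_{\le x}$ is the union of the principal ideals generated by
\[
(U^+,\sigma_0)\qquad\text{and}\qquad(U^+,\sigma\cap C_o),
\]
with $o$ taken modulo $\Gamma$ if $\sigma=P_U$.

The ideal of $(U^+,\sigma\cap C_o)$ meets the union of all the other ideals
in the principal ideal generated by $(U^+,\sigma\cap B_o)$. This lies in
the ideal of $(U^+,\sigma_0)$. None of these generators is the excluded
bottom element $(T,\emptyset)$. Indeed, if $\sigma=\emptyset$, then
$U^+\ne T$ because $x\ne b$. If $\dim\sigma\ge1$ and $o\in\sigma$, then
$\sigma$ contains an edge from $o$ to $B_o$. The order complex of a
principal ideal is a cone. So $A_{\le x}$ arises from a cone by attaching
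cones along cones, and the claim follows.

For $x=(T',P_{T'})$ the claim says that $A$ is contractible. For $x\in A$
the poset $A_{\le x}$ has a greatest element. By Quillen's lemma,
$I\setminus\{b\}$ is therefore contractible. The order complex of $I$ is
obtained from that of $I\setminus\{b\}$ by attaching a cone over $I_{>b}$.
Hence $I$ is homotopy equivalent to the suspension of
$I(T\setminus\{i\},T')$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Given $d\ge79$, take $m=d-8$. By Lemma~\ref{lem:global}, $I(T,T')$ has the
rational homology of a sphere of dimension $7+|T\setminus T'|$, which is
the length of the interval minus two. All other intervals are polytopal by
Lemma~\ref{lem:local}. So $L$ is a Gorenstein$^*$ lattice over $\Q$ of
dimension $d$.

Let $x\in L$ have rank at most $6$. Upper elements have rank at least $9$,
so $x$ is lower or local. In the first case $[\hat0,x]$ is Boolean. In the
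second case it is Boolean by Lemma~\ref{lem:local} and
Lemma~\ref{lem:count}(a), since $\dim x\le5<p+3$.

Let $x$ have corank at most $6$. Lower elements have corank at least $9$,
so $x$ is upper or local. In the first case $[x,\hat1]$ is Boolean. In the
second case it is Boolean by Lemma~\ref{lem:local} and
Lemma~\ref{lem:count}(b), since $6<q+4$.

Thus $L$ is $5$-simplicial and $5$-simple. Its number of atoms tends to
infinity with $N$.
\end{proof}

\section{Consequences for Kalai's question}

\subsection{Flag vectors}

For a Gorenstein$^*$ lattice, being $5$-simplicial means that every
$5$-face has six vertices. This is a linear equation in the flag numbers,
and so is the dual condition. It is therefore natural to attack Kalai's
question with linear inequalities. Theorem~A limits this approach.

\begin{cor}
Let $d\ge79$. No system of conditions on flag vectors that holds for all
$d$-dimensional Gorenstein$^*$ lattices over $\Q$ implies that a
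$5$-simplicial $5$-simple $d$-polytope is a simplex, or even that it has a
bounded number of vertices.\qed
\end{cor}

This covers the generalised Dehn--Sommerville equations \cite{BB}, the
nonnegativity of the $cd$-index \cite{Karu}, and all their convolutions. We
make no claim about inequalities that are known only for polytopes, such as
those for the higher toric $g$-numbers.

\subsection{The convex case}

The lattices of Theorem~A fail to be polytopal only in the intervals from a
lower to an upper element. The number of these intervals is $3^m$,
independently of $N$. The failure is real, since $I(T,T)$ is a cell
decomposition of a manifold with infinite fundamental group.

\begin{remark}
For the diagram with arms of lengths $p$, $q$, and $1$, the lifting gives
the parameters $(p+2,q+2)$. For both to be at least $5$ we need
$p,q\ge3$, and then the Coxeter group is infinite. A convex
$5$-simplicial $5$-simple polytope other than the simplex would thus need
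a different source of caps, or a different construction.
\end{remark}

\end{document}
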